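\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Kk}{{\mathbb K}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\add}{add}
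\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gldim}{gldim}

\begin{document}

\title[Gendo-Frobenius higher Auslander algebras]{Gendo-Frobenius Algebras which are Higher Auslander Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected self-injective algebra with a $d$-cluster tilting module that is stable under the Nakayama functor. Stability is automatic if $A$ is symmetric. We classify these algebras up to stable equivalence when the stable endomorphism algebra $B$ of the module has finite global dimension. In this case $\nu^mB\cong B[\ell]$ with $d=\ell+2m-3$, and $A$ is stably equivalent to a twisted trivial extension of $B\otimes\Kk\Aa_{m-1}/\rad^2$. All such data occur. For arbitrary $B$, we show that the stable category of $A$ is determined by $d$ and a dg algebra with two nonzero terms, and that each of the corresponding higher Auslander algebras begins an infinite chain of constant defect.
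\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\Kk$. A finite dimensional algebra $\Gamma$ is a \emph{higher Auslander algebra} if its global and dominant dimensions are the same integer $g\geq2$. By Iyama's correspondence \cite{Iy}, these are the algebras $\End_A(M)$ with $M$ a $(g-1)$-cluster tilting module over a non-semisimple algebra $A$. We call $A$ the \emph{base} of $\Gamma$ and $B=\underline{\End}_A(M)$ its \emph{stable Auslander algebra}. The \emph{rank} of an algebra is its number of simple modules. The \emph{defect} of $\Gamma$ is the rank of $B$.

Madsen, Marczinzik and Zaimi \cite{MMZ} asked which global dimensions occur for higher Auslander algebras on a given quiver. Sen \cite{Sen} settled this for the oriented cycle. He arranged the cyclic Nakayama algebras in question into chains of constant defect, proved that each step of a chain is unique, and traced every chain back to linear algebras. These arguments depend on all indecomposable modules being uniserial.

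We develop a theory of the same shape for a class with no restriction on the quiver or the representation type. An algebra $\End_A(M)$ is \emph{gendo-Frobenius} \cite{Yi} if $A$ is self-injective and $M$ is a generator with $\nu_AM\cong M$, where $\nu$ denotes the Nakayama functor. The class contains the \emph{gendo-symmetric} algebras \cite{FK}, for which $A$ is symmetric. Thus it covers every cluster tilting module over every symmetric algebra. Instead of the quiver we fix the stable Auslander algebra, and we define its spectrum by
\[
\zeta(B)=\left\{\gldim\Gamma\ \middle|\ \begin{array}{l}\Gamma\text{ is a gendo-Frobenius higher Auslander algebra}\\ \text{with stable Auslander algebra }B\end{array}\right\}.
\]

\begin{problem}\label{problem}
Determine $\zeta(B)$, and describe the algebras that realize its elements.
\end{problem}

We solve this problem, up to stable equivalence of the base, for all $B$ of finite global dimension. Such an algebra is \emph{twisted fractionally Calabi--Yau} \cite{HI} if $\nu^mB\cong B[\ell]$ in the derived category for some $m\geq1$ and $\ell\geq0$. For an automorphism $\sigma$ of an algebra $H$, let $T_\sigma(H)=H\ltimes{}_\sigma DH$ be the twisted trivial extension. Let $\Aa_r$ be the linearly oriented quiver with $r$ vertices.

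\begin{theorem}\label{thmclass}
Let $\Gamma=\End_A(M)$ be a connected gendo-Frobenius higher Auslander algebra of global dimension $g$, and suppose that $\gldim B<\infty$. Then there are integers $m\geq2$, $\ell\geq0$ and an automorphism $\sigma$ of $B$ such that
\begin{enumerate}[label=\roman*)]
\item $\nu^mB\cong B[\ell]$ and $g=\ell+2m-2$;
\item there is a triangle equivalence
\[
\smod A\simeq\smod T_{\sigma\otimes1}\big(B\otimes_\Kk\Kk\Aa_{m-1}/\rad^2\big).
\]
\end{enumerate}
If $A$ is symmetric, one can take $\sigma=1$.

Conversely, let $\gldim B<\infty$ and $\nu^mB\cong B[\ell]$ with $m\geq2$. For every $\sigma$, the twisted trivial extension in \textup{ii)} is the base of a gendo-Frobenius higher Auslander algebra of global dimension $\ell+2m-2$ with stable Auslander algebra $B$.
\end{theorem}

\begin{theorem}[Solution to Problem \ref{problem}]\label{thmspec}
Let $B$ be connected of finite global dimension. Then $\zeta(B)\neq\emptyset$ if and only if $B$ is twisted fractionally Calabi--Yau. If so, and $m_0\geq1$ is minimal with $\nu^{m_0}B\cong B[\ell_0]$ for some $\ell_0$, then
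\[
\zeta(B)=\{\,k(\ell_0+2m_0)-2\mid k\geq1\,\}\setminus\{0\}.
\]
Every value is attained by a gendo-symmetric algebra.
\end{theorem}

Darp\"o and Iyama \cite{DI} construct cluster tilting modules over orbit algebras of repetitive categories. In \cite{CDIM} and \cite{CIM}, the twisted fractionally Calabi--Yau property is characterized through trivial extensions and replicated algebras, and it is shown to describe the stable Auslander algebras over bases of global dimension at most $g-1$. The existence part of Theorem \ref{thmclass} is close in spirit to these results. Its main content is the other direction. There $A$ is not assumed to be an orbit algebra, or even to have a grading, and nevertheless its stable category must be that of an explicit twisted trivial extension. For symmetric algebras of finite representation type, a classification is given in \cite{DK}.

Our tool replaces the syzygy filtered algebra of \cite{Sen}. If $e\in\Gamma$ is the projection of $M$ onto a summand $A$, we put
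\[
\Lambda(\Gamma)=\big(\Gamma e\otimes_Ae\Gamma\xrightarrow{\ \text{multiplication}\ }\Gamma\big).
\]
This is a dg algebra in degrees $-1$ and $0$ with $H^0\Lambda(\Gamma)=B$. Put $N=H^{-1}\Lambda(\Gamma)$. We write $\simeq$ for quasi-isomorphism of dg algebras. In the next three theorems, $\Gamma$ and $\Gamma'$ are gendo-Frobenius higher Auslander algebras, and nothing is assumed about $B$.

\begin{customthm}{(A)}\label{thmA}
Let $\Gamma$ have rank $n$ and global dimension $g$. For every $m\geq1$ there is a gendo-Frobenius higher Auslander algebra $E_m$ of rank $mn$ and global dimension $m(g+2)-2$ with $\Lambda(E_m)\simeq\Lambda(\Gamma)$. In particular it has the same stable Auslander algebra and the same defect as $\Gamma$. It is gendo-symmetric if $\Gamma$ is.
\end{customthm}

So every $\Gamma$ begins a chain with the following ranks and global dimensions:
\[
(n,g)\longrightarrow(2n,2g+2)\longrightarrow(3n,3g+4)\longrightarrow\cdots.
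\]
For gendo-symmetric algebras, the passage from $g$ to $2g+2$, and hence by iteration the case in which $m$ is a power of $2$, is due to Chen, Fang and Xi \cite{CFX}. The base of $E_2$ is their mirror-reflective algebra. The next theorem shows that the members of a chain are unique up to stable equivalence of their bases.

\begin{customthm}{(B)}\label{thmB}
Let $\Gamma=\End_A(M)$ and $\Gamma'=\End_{A'}(M')$. If $\gldim\Gamma=\gldim\Gamma'$ and $\Lambda(\Gamma)\simeq\Lambda(\Gamma')$, then there is a triangle equivalence $\smod A\to\smod A'$ sending $M$ to $M'$.
\end{customthm}

This belongs with the recognition theorems of Keller--Reiten \cite{KR} and Jasso--Muro \cite{JM}, whose hypotheses are different. It is known that the stable category can be recovered from the whole connective derived endomorphism algebra of $M$; see \cite{KY} and \cite{To}. The point here is that two terms suffice, however large $g$ is.

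\begin{customthm}{(C)}\label{thmC}
The algebra $B$ has finite global dimension if and only if $\Lambda(\Gamma)\simeq B\ltimes N[1]$.
\end{customthm}

To prove Theorem \ref{thmclass}, we show that projective resolutions over $\Lambda(\Gamma)$ have a gap in degree $g+1$. When Theorem \ref{thmC} applies, the gap forces $B$ to be twisted fractionally Calabi--Yau. The construction behind Theorem \ref{thmA} then produces a model with the same invariants, and Theorem \ref{thmB} compares $\Gamma$ with this model.

We do not obtain a classification up to isomorphism. If $B$ has infinite global dimension, we do not determine $\zeta(B)$; we show only that it is closed under $g\mapsto m(g+2)-2$. Stability under the Nakayama functor cannot be omitted (Example \ref{exK}).

The properties of $\Lambda(\Gamma)$ are collected in \ref{prelim}. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{secA} and \ref{secB}. Section \ref{secG} contains the proofs of Theorems \ref{thmC}, \ref{thmclass} and \ref{thmspec}, followed by examples. A vanishing lemma for Hochschild homology is proved in the appendix.

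\subsection{Preliminaries on the two-term algebra}\label{prelim}
Modules are right modules unless stated otherwise, and $D=\Hom_\Kk(-,\Kk)$. Algebras and modules are finite dimensional, except in the graded and dg settings. For a dg algebra $R$ we write $\Ext^i_R(X,Y)=\Hom_{\mathcal D(R)}(X,Y[i])$. The $m$-th derived tensor power of a bimodule $W$ is denoted by $W^m$. We allow $\Gamma$ to be non-basic, but we always take $B$ to be basic.

\begin{definition}
A bimodule $W$ over an algebra $C$ is a \emph{twisted dual} of $C$ if there is $\lambda\in DW$ such that the pairings $\lambda(cf)$ and $\lambda(fc)$, for $c\in C$ and $f\in W$, are both nondegenerate.
\end{definition}

In this case the rule $\lambda(cf)=\lambda(f\sigma(c))$ defines an automorphism $\sigma$ of $C$, and $f\mapsto\lambda(f\cdot-)$ identifies $W$ with ${}_\sigma DC$. Conversely, every ${}_\sigma DC$ is a twisted dual. Twisting by automorphisms commutes with $\nu$, so $W^m\cong\nu^mC$ in $\mathcal D(C)$. If $\gldim C<\infty$, then $-\Lt_CW$ is an autoequivalence of $\mathcal D^b(C)$.

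\begin{definition}
A \emph{triple} $(C,W,\alpha)$ consists of an algebra $C$, a twisted dual $W$ and a bimodule map $\alpha:W\to C$ such that
\[
\alpha(f)f'=f\alpha(f')\qquad(f,f'\in W).
\]
The associated dg algebra $\Lambda(C,W,\alpha)$ has $C$ in degree $0$, $W$ in degree $-1$ and differential $\alpha$.
\end{definition}

\begin{lemma}\label{lemker}
The restriction of $\lambda$ makes $\ker\alpha$ a twisted dual of $\coker\alpha$.
\end{lemma}
\begin{proof}
Let $I=\alpha(W)$. Since $fI=\alpha(f)W$, $If=W\alpha(f)$ and $W$ is faithful on both sides, the conditions $\alpha(f)=0$, $fI=0$ and $If=0$ are equivalent. Hence $\ker\alpha$ is a $C/I$-bimodule, and it is the orthogonal of $I$ for both pairings.
\end{proof}

For the rest of this subsection, $\Gamma=\End_A(M)$ is a gendo-Frobenius higher Auslander algebra of global dimension $g$. We have $A=e\Gamma e$, $M=\Gamma e$ and $B=\Gamma/\Gamma e\Gamma$. The projective-injective right and left modules form $\add e\Gamma$ and $\add\Gamma e$, respectively. By \cite{Iy},
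\begin{equation}\label{rigid}
\Ext^i_A(M,M)=0\qquad(1\leq i\leq g-2).
\end{equation}
Put $W=\Gamma e\otimes_Ae\Gamma$, let $\alpha:W\to\Gamma$ be multiplication, and write $\Lambda=\Lambda(\Gamma)$. The next lemma is essentially contained in \cite{FK} and \cite{Yi}.

\begin{lemma}\label{lemtriple}
$(\Gamma,W,\alpha)$ is a triple, so $N$ is a twisted dual of $B$. If $A$ is symmetric, we can choose $\lambda$ with $\sigma=1$.
\end{lemma}
\begin{proof}
For $f=x\otimes y$ and $f'=x'\otimes y'$, the identity $\alpha(f)f'=f\alpha(f')$ holds because $yx'\in A$. Next,
\[
DW=\Hom_A(\Gamma e,D(e\Gamma))=\Hom_A(M,\nu_AM).
\]
The two actions of $\Gamma$ come from the isomorphisms $\Gamma\cong\End_A(M)\cong\End_A(\nu_AM)$. An isomorphism $\lambda:M\to\nu_AM$ therefore generates $DW$ freely on either side, which is the required nondegeneracy. If $A$ is symmetric, take $\lambda$ from a natural isomorphism $1\cong\nu_A$. It then commutes with $\Gamma$.
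\end{proof}

\begin{lemma}\label{lemPhi}
There is an autoequivalence $\Phi$ of $\md B$ such that, for $X\in\md B$,
\[
X\Lt_\Gamma W\cong\Phi X[g],\qquad\RHom_\Gamma(W,X)\cong\Phi^{-1}X[-g].
\]
\end{lemma}
\begin{proof}
On each side $W\cong D\Gamma$. So it has a projective resolution of length $g$ whose terms in positions $0,\ldots,g-1$ are projective-injective. Since $Xe=0$, each of the two complexes has cohomology only in the stated degree. Since $We\cong\Gamma e$ and $eW\cong e\Gamma$, this cohomology is killed by $e$. The two functors are mutually inverse on $\mathcal D^b(\Gamma)$.
\end{proof}

\begin{proposition}\label{propgap}
Let $X,Y\in\md B$.
\begin{enumerate}[label=\roman*)]
\item The restriction map $\Ext^i_\Lambda(X,Y)\to\Ext^i_\Gamma(X,Y)$ is bijective for $i\leq g$.
\item $\Ext^{g+1}_\Lambda(X,Y)=0$.
\item $\Ext^{i+g+2}_\Lambda(X,Y)\cong\Ext^i_\Lambda(\Phi X,Y)$ for $i\geq0$.
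\end{enumerate}
\end{proposition}
\begin{proof}
The complex $X\Lt_\Gamma\Lambda$ is the cone of $X\Lt_\Gamma W\to X$. Its cohomology is therefore $X$ in degree $0$ and $\Phi X$ in degree $-g-1$. This gives a triangle
\[
\Phi X[g+1]\to X\Lt_\Gamma\Lambda\to X\to\Phi X[g+2]
\]
in $\mathcal D(\Lambda)$, and hence a long exact sequence
\[
\Ext_\Lambda^{i-g-2}(\Phi X,Y)\to\Ext^i_\Lambda(X,Y)\to\Ext^i_\Gamma(X,Y)\to\Ext_\Lambda^{i-g-1}(\Phi X,Y).
\]
All three claims follow, since negative extension groups over $\Lambda$ vanish and $\Ext_\Gamma^i=0$ for $i>g$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

Fix a triple $(C,W,\alpha)$ with $B=\coker\alpha\neq0$, and an integer $m\geq1$. We will apply the results of this section both to the triple of $\Gamma$ and to triples with $\alpha=0$.

\subsection{The construction}
We combine the triple with a Green order \cite{Ro}. For $\alpha=0$ we obtain a zigzag algebra with coefficients, of the kind used in \cite{MT}.

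Give $W$ the product $ff'=\alpha(f)f'=f\alpha(f')$. Define a graded algebra $G$ by $G_i=C$ for $i\leq0$ and $G_i=W$ for $i\geq1$. To multiply homogeneous elements, use the products and actions on $C$ and $W$, and then apply $\alpha$ if the result lies in $W$ but has degree at most $0$. This is associative, because $\alpha$ is a multiplicative bimodule map, and because applying $\alpha$ to one factor does not change a product with an element of $W$. The element $a=1\in G_{-1}$ is central.

Consider a product of $m$ matrix algebras over $\Kk[a]$. The first factor has the single index $1$. For $j\geq2$, the $j$-th factor has the indices $j-1$ and $j$. Write $e^{(j)}_{pq}$ for the matrix units. Put $u_m=e^{(m)}_{mm}$ and, for $1\leq j<m$,
\[
u_j=e^{(j)}_{jj}+e^{(j+1)}_{jj},\quad x_j=e^{(j+1)}_{j+1,j},\quad y_j=a\,e^{(j+1)}_{j,j+1},\quad z_j=a\,e^{(j+1)}_{jj}.
\]
These elements form a $\Kk[a]$-basis of a graded subalgebra $Z$, where $\deg a=-1$. The $u_j$ are orthogonal idempotents with sum $1$. With the convention $z_m=0$, the nonzero products of two of the remaining basis elements are
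\begin{gather*}
y_jx_j=z_j,\qquad x_jy_j=au_{j+1}-z_{j+1},\\
z_j^2=az_j,\qquad x_jz_j=ax_j,\qquad z_jy_j=ay_j.
\end{gather*}

\begin{definition}
Let $E=E_m(C,W,\alpha)$ be the degree zero part of $Z\otimes_{\Kk[a]}G$. Thus
\[
E=\bigoplus_{j\leq m}u_jC\ \oplus\ \bigoplus_{j<m}\big(x_jC\oplus y_jW\oplus z_jW\big).
\]
\end{definition}

For example, $(x_jc)(y_jf)=u_{j+1}\alpha(cf)-z_{j+1}cf$. Clearly $E_1=C$. From now on let $m\geq2$, and put $u=u_1+\cdots+u_{m-1}$. The multiplication table gives
\begin{equation}\label{quot}
u_mEu_m=C,\qquad E/Eu_mE\cong E_{m-1},\qquad E/EuE\cong B.
\end{equation}

\begin{lemma}\label{lemfin}
We have $\rank E=m\rank C$. If $\gldim C<\infty$, then $\gldim E<\infty$.
\end{lemma}
\begin{proof}
The formula for the rank follows from \eqref{quot} by induction. The ideal $Eu_mE$ equals $Eu_m\oplus Eu_mx_{m-1}$, which is isomorphic to $(Eu_m)^{\oplus 2}$ as a left module. So $E_{m-1}$ has projective dimension at most $1$ as a left $E$-module. By induction, every left $E_{m-1}$-module has finite projective dimension over $E$. For any left $E$-module $X$, the complex $Eu_m\Lt_Cu_mX$ is perfect, and the cone of its map to $X$ has bounded cohomology killed by $u_m$. Hence $X$ is perfect.
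\end{proof}

\begin{lemma}\label{lemfrob}
For $j<m$ we have $u_jE\cong D(Eu_j)$. The algebra $uEu$ is Frobenius, and the $uEu$-module $Eu$ is stable under the Nakayama functor. If $\sigma=1$, then $uEu$ is symmetric.
\end{lemma}
\begin{proof}
Define $t\in DE$ by $t(z_jf)=(-1)^j\lambda(f)$, and let $t$ vanish on the other summands of $E$. The pairing $t(bb')$ on $u_jE\times Eu_j$ is the orthogonal sum of
\begin{align*}
(x_{j-1}c,\ y_{j-1}f)&\mapsto(-1)^{j-1}\lambda(cf)\qquad(\text{absent if }j=1),\\
(y_jf,\ x_jc)&\mapsto(-1)^j\lambda(fc),\\
(u_jc+z_jf,\ u_jc'+z_jf')&\mapsto(-1)^j\lambda(cf'+fc'+ff').
\end{align*}
Each of these is nondegenerate. This proves the first claim and shows that $t$ is a Frobenius form on $uEu$.

Define a bijection $\theta:W\to W$ by $\lambda(c\,\theta(f))=\lambda(fc)$. Together with $\lambda(cf)=\lambda(f\sigma(c))$, this gives $\theta(cfc')=\sigma(c)\theta(f)\sigma(c')$. Moreover $\alpha\theta=\sigma\alpha$, because for all $f,f'\in W$,
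\begin{align*}
\lambda\big(\alpha\theta(f)\,\theta(f')\big)&=\lambda\big(f'\alpha\theta(f)\big)=\lambda\big(\alpha(f')\theta(f)\big)=\lambda(ff')\\
&=\lambda\big(f'\sigma\alpha(f)\big)=\lambda\big(\sigma\alpha(f)\,\theta(f')\big).
\end{align*}
So $\sigma$ and $\theta$ define an automorphism of $G$, and hence an automorphism $\Sigma$ of $E$ fixing every $u_j$. The last computation also shows that $\lambda(ff')=\lambda(f'\theta(f))$. The formulas for the pairing now give $t(bb')=t(b'\Sigma(b))$ for $b,b'\in uEu$. Thus $\Sigma$ restricts to a Nakayama automorphism of $uEu$, and $\Sigma:Eu\to Eu$ identifies $Eu$ with its twist. If $\sigma=1$, then $\Sigma=1$.
\end{proof}

\subsection{The injective modules}
We regard $B$-modules as $C$-modules, and also as $E$-modules by \eqref{quot}.

\begin{lemma}\label{leminj}
For $Y\in\md B$ we have
\[
\RHom_E(D(Eu_m),Y)\cong\RHom_C(W^m,Y)[2-2m].
\]
\end{lemma}
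\begin{proof}
Put $\Delta_m=u_mE$, and $\Delta_j=u_jE/(y_jW\oplus z_jW)$ for $j<m$. These are $C$-$E$-bimodules which are free over $C$. The map $f\otimes b\mapsto(y_jf)b$ gives exact sequences of bimodules
\[
0\to W\otimes_C\Delta_{j+1}\to u_jE\to\Delta_j\to0\qquad(j<m).
\]
For any complex $V$ of $C$-modules, $\RHom_E(V\Lt_Cu_jE,Y)=\RHom_C(V,Yu_j)$. This vanishes for $j<m$ and equals $\RHom_C(V,Y)$ for $j=m$. Using the $m-1$ sequences in turn, we obtain
\begin{equation}\label{half}
\RHom_E(W\otimes_C\Delta_1,Y)\cong\RHom_C(W^m,Y)[1-m].
\end{equation}

Next put $\Delta'_m=Eu_m$, and $\Delta'_j=Eu_j/(x_jC\oplus z_jW)$ for $j<m$. Right multiplication by $x_j$ gives exact sequences $0\to\Delta'_{j+1}\to Eu_j\to\Delta'_j\to0$ of left modules. By Lemma \ref{lemfrob} their duals are
\[
0\to D\Delta'_j\to u_jE\to D\Delta'_{j+1}\to0\qquad(j<m).
\]
Hence $\RHom_E(D(Eu_m),Y)\cong\RHom_E(D\Delta'_1,Y)[1-m]$. Both $\Delta_1$ and $\Delta_1'$ are the quotient algebra $E_1=C$ of $E$. So $D\Delta'_1\cong W\otimes_C\Delta_1$ as right $E$-modules, and \eqref{half} finishes the proof.
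\end{proof}

\begin{proposition}\label{propE}
Suppose that $\gldim C<\infty$, and that there is $\ell\geq0$ such that $\RHom_C(W^m,S)$ has cohomology only in degree $\ell$ for every simple $B$-module $S$. Then $E$ is a gendo-Frobenius higher Auslander algebra of global dimension $\ell+2m-2$ with base $uEu$, and $\Lambda(E)\simeq\Lambda(C,W,\alpha)$.
\end{proposition}
\begin{proof}
Put $h=\ell+2m-2\geq2$, and let $P_\bullet$ be a minimal projective resolution of $DE\cong uE\oplus D(Eu_m)$. The indecomposable projectives outside $\add uE$ are the projective covers of the simple $B$-modules. By Lemma \ref{leminj}, $P_i\in\add uE$ for all $i\neq h$. In particular, the projective-injective $E$-modules form exactly $\add uE$, since the indecomposable ones are summands of $P_0$. As $B\neq0$, the algebra $E$ is not self-injective.

By Lemma \ref{lemfin}, the resolution is finite, of length $\gldim E>0$. Its last term cannot be injective, so this length is $h$. The earlier terms are projective-injective, so $E$ is a higher Auslander algebra of global dimension $h$. The double centralizer property gives $E\cong\End_{uEu}(Eu)$, and $E$ is gendo-Frobenius by Lemma \ref{lemfrob}.

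Write $L=\Lambda(E)$. The idempotent $u$ is a boundary in $L$, so $uL$ and $Lu$ are acyclic. Therefore the inclusion and the projection
\[
L\longleftarrow uLu\times u_mLu_m\longrightarrow u_mLu_m
\]
are quasi-isomorphisms. The algebra $u_mLu_m$ has $C$ in degree $0$ and $x_{m-1}C\otimes_{uEu}y_{m-1}W$ in degree $-1$. The rule $x_{m-1}c\otimes y_{m-1}f\mapsto cf$ is well defined, because $z_{m-1}f'$ acts as $\alpha(f')$ on both factors. It is an isomorphism onto $W$, with inverse $f\mapsto x_{m-1}\otimes y_{m-1}f$, and it carries the differential to $\alpha$. So $u_mLu_m\cong\Lambda(C,W,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $m=1$ take $\Gamma$ itself. For $m\geq2$ apply Proposition \ref{propE} to the triple of Lemma \ref{lemtriple}. Its hypothesis holds with $\ell=mg$, since $\RHom_\Gamma(W^m,S)\cong\Phi^{-m}S[-mg]$ by Lemma \ref{lemPhi}. The statements on rank and symmetry are Lemmas \ref{lemfin} and \ref{lemfrob}.
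\end{proof}

\begin{example}\label{exzero}
Let $\gldim B<\infty$ and $\nu^mB\cong B[\ell]$ with $m\geq2$, and let $N={}_\sigma DB$. Then $N^m\cong B[\ell]$, so Proposition \ref{propE} applies to $(B,N,0)$. Thus $E=E_m(B,N,0)$ has global dimension $\ell+2m-2$, and $\Lambda(E)\simeq B\ltimes N[1]$. In the base $uEu$, the summands $u_jB$ and $x_jB$ form a subalgebra $H\cong B\otimes\Kk\Aa_{m-1}/\rad^2$. The summands $y_jN$ and $z_jN$ form an ideal of square zero, which $t$ identifies with ${}_{\sigma\otimes1}DH$. So the base is $T_{\sigma\otimes1}(H)$.
\end{example}

\begin{example}
The Auslander algebra of a non-semisimple representation-finite self-injective algebra is gendo-Frobenius with $g=2$. It therefore yields self-injective algebras with $(4m-3)$-cluster tilting modules for all $m\geq1$. Likewise, the $3$-cluster tilting module over the principal $2$-block of $\mathrm{SL}_2(5)$ found in \cite{BM} yields symmetric algebras with $(6m-3)$-cluster tilting modules for all $m\geq1$.
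\end{example}

\section{Proof of Theorem \ref{thmB}}\label{secB}

Let $\Gamma\to\Pi$ be the derived quotient of $\Gamma$ by $e$. It is obtained by adjoining an element $\xi=e\xi e$ of degree $-1$ with $d\xi=e$. We use the following standard facts \cite{Dr,KY,BCL}.
\begin{enumerate}[label=(Q\arabic*)]
\item As a complex, $\Pi$ is the cone of $\Gamma e\Lt_Ae\Gamma\to\Gamma$. We have $\tau_{\geq-1}\Pi=\Lambda(\Gamma)$, and $H^{-i}\Pi\cong\Tor^A_{i-1}(\Gamma e,e\Gamma)$ for $i\geq2$.
\item Restriction $\mathcal D(\Pi)\to\mathcal D(\Gamma)$ is fully faithful. Induction identifies $\per\Pi$ with the idempotent completion of $\per\Gamma/\thick(e\Gamma)$.
\item In the homotopy category of dg algebras, a morphism from $\Gamma$ that kills $e$ in cohomology factors through $\Pi$.
\end{enumerate}
We also use Postnikov towers; see \cite{DS} and \cite[Section 7.4.1]{Lu}.
\begin{enumerate}[label=(P)]
\item Let $R$ be a dg algebra with cohomology in degrees $\leq0$. Then $R$ is the homotopy limit of its truncations, and for $i\geq1$ the algebra $\tau_{\geq-i}R$ is a square-zero extension of $\tau_{\geq1-i}R$ by $H^{-i}(R)[i]$. If $C$ is an ordinary algebra, the obstruction to lifting a morphism $C\to\tau_{\geq1-i}R$ to $\tau_{\geq-i}R$ lies in $\HH^{i+2}(C,H^{-i}R)$. In particular, $\tau_{\geq-1}R\simeq H^0R\ltimes H^{-1}R[1]$ if $\HH^3(H^0R,H^{-1}R)=0$.
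\end{enumerate}

\begin{lemma}\label{lemPi}
We have $H^{-i}\Pi=0$ for $2\leq i\leq g-1$. There is a triangle equivalence $\smod A\simeq\per\Pi/\thick(\md B)$ sending $M$ to $\Pi$.
\end{lemma}
\begin{proof}
The dual of $\Tor^A_{i-1}(\Gamma e,e\Gamma)$ is $\Ext_A^{i-1}(M,\nu_AM)$. As $\nu_AM\cong M$, the first claim follows from \eqref{rigid}.

The second claim is a case of the description in \cite{KY}; we recall the argument. We have $\per\Gamma=\mathcal D^b(\Gamma)$. The functor $X\mapsto Xe$ identifies $\mathcal D^b(\Gamma)/\thick(\md B)$ with $\mathcal D^b(A)$, and it sends $e\Gamma$ to $A$ and $\Gamma$ to $M$. By \cite{Ri}, $\smod A$ is thus the quotient of $\per\Gamma$ by $e\Gamma$ and $\md B$. Divide by $e\Gamma$ first and use (Q2), noting that $X\Lt_\Gamma\Pi\cong X$ for $X\in\md B$. We get a fully faithful functor $\smod A\to\per\Pi/\thick(\md B)$ which is dense up to summands. It is an equivalence because $\smod A$ is idempotent complete.
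\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Pi'$ be the derived quotient for $\Gamma'$. We use the given quasi-isomorphism to identify $\Lambda(\Gamma)$ and $\Lambda(\Gamma')$ with one algebra $\Lambda$, and their zeroth cohomologies with $B$. By Lemma \ref{lemPi}, it suffices to construct a quasi-isomorphism $\Pi\simeq\Pi'$.

First we lift $\Gamma\to\Lambda=\tau_{\geq-1}\Pi'$ to $\Pi'$. The obstructions lie in $\HH^{i+2}(\Gamma,H^{-i}\Pi')$ for $i\geq2$. For $i\leq g-1$ the coefficients vanish by Lemma \ref{lemPi}. For $i\geq g$ the groups vanish because the bimodule $\Gamma$ has projective dimension $\gldim\Gamma=g$ \cite{Ha}. So a lift $\Gamma\to\Pi'$ exists. It kills $e$ in $H^0\Pi'=B$, and by (Q3) it factors through a morphism $\varphi:\Pi\to\Pi'$. This morphism induces the identity of $B$. After replacing $\Pi$ by a cofibrant model, we may assume that $\varphi$ is a homomorphism of dg algebras.

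For $X,Y\in\md B$, consider the restriction maps
\[
\Ext^i_\Lambda(X,Y)\to\Ext^i_{\Pi'}(X,Y)\xrightarrow{\varphi^*}\Ext^i_\Pi(X,Y)\to\Ext^i_\Gamma(X,Y).
\]
The last map is bijective by (Q2). Let $i\leq g$. The first map is bijective by (Q2) and Proposition \ref{propgap} for $\Gamma'$. The composite is bijective by Proposition \ref{propgap} for $\Gamma$. So $\varphi^*$ is bijective. For $i>g$, its source and target vanish by (Q2), since both algebras have global dimension $g$.

It follows that the cone $U$ of $B\Lt_\Pi\Pi'\to B$ satisfies $\RHom_{\Pi'}(U,S)=0$ for every simple $B$-module $S$. The cohomology of $U$ is bounded above. If it were nonzero, its top term would have a simple quotient $S$, giving a nonzero map from $U$ to a shift of $S$. Hence $U=0$, and so $B\Lt_\Pi\operatorname{cone}(\varphi)=0$. The top cohomology of a nonzero bounded above dg $\Pi$-module is unchanged by $B\Lt_\Pi-$. Therefore $\operatorname{cone}(\varphi)$ is acyclic.
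\end{proof}

\section{Global Dimension}\label{secG}

Let $\Gamma$ be a gendo-Frobenius higher Auslander algebra of global dimension $g$. Recall that $N={}_\sigma DB$ for some $\sigma$. Define an endofunctor of $\mathcal D^-(B)$ by
\[
F=-\Lt_BN[2].
\]

\begin{lemma}\label{lemsplit}
Let $\Lambda=B\ltimes N[1]$. For $X,Y\in\md B$ we have
\[
\Ext^i_\Lambda(X,Y)\cong\bigoplus_{j\geq0}\Hom_{\mathcal D(B)}(F^jX,Y[i]).
\]
\end{lemma}
\begin{proof}
Regard complexes of $B$-modules as $\Lambda$-modules through $\Lambda\to B$. For $X\in\mathcal D^-(B)$ there is a triangle $X\Lt_B\Lambda\to X\to FX\to$ in $\mathcal D(\Lambda)$. Its first map induces the restriction $\Ext^i_\Lambda(X,Y)\to\Ext^i_B(X,Y)$. This is split surjective, because $B\to\Lambda\to B$ is the identity. So
\[
\Ext^i_\Lambda(X,Y)\cong\Ext^i_B(X,Y)\oplus\Ext^i_\Lambda(FX,Y).
\]
Now iterate. If $X$ is a module, $F^jX$ has cohomology in degrees $\leq-2j$, so the last summand vanishes after finitely many steps.
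\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $\Lambda(\Gamma)\simeq B\ltimes N[1]$. By Lemma \ref{lemsplit} and Proposition \ref{propgap} ii), $\Ext_B^{g+1}$ vanishes, so $\gldim B\leq g$.

Conversely, let $\gldim B<\infty$. We have $\HH^3(B,N)\cong D\HH_3(B,DN)$, and $DN$ is the bimodule $B$ twisted by an automorphism. This group vanishes by Lemma \ref{lemHH}. Now apply (P).
\end{proof}

\begin{proposition}\label{propCY}
Suppose that $\gldim B<\infty$. For each indecomposable projective $B$-module $P$ there is a unique $m(P)\geq1$ such that
\[
F^{m(P)}P\cong P'[g+2]
\]
with $P'$ indecomposable projective. The number $m(P)$ is constant on each block of $B$, and it is unchanged when $P$ is twisted by $\sigma$.
\end{proposition}
\begin{proof}
By Theorem \ref{thmC} we may take $\Lambda=B\ltimes N[1]$. Let $S$ be a simple $B$-module. Proposition \ref{propgap} gives
\[
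\Ext_\Lambda^{g+1}(P,S)=0,\qquad\Ext^{g+3}_\Lambda(P,S)\cong\Ext^1_\Lambda(\Phi P,S).
\]
The last group equals $\Ext^1_B(\Phi P,S)$ by Lemma \ref{lemsplit}. It vanishes because $\Phi P$ is projective.

Represent $F^jP$ by a minimal complex of projectives. By Lemma \ref{lemsplit} and the two vanishing statements, its terms in degrees $-g-1$ and $-g-3$ are zero. The complex is indecomposable, since $F$ is an autoequivalence of $\mathcal D^b(B)$. So exactly one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item it is concentrated in degrees $\geq-g$;
\item it is concentrated in degree $-g-2$;
\item it is concentrated in degrees $\leq-g-4$.
\end{enumerate}
Case (a) holds for $j=0$ and fails for large $j$. Let $m(P)$ be the first $j$ for which it fails. Applying $F$ termwise to the minimal complex of $F^{m(P)-1}P$ shows that $F^{m(P)}P$ has cohomology in degrees $\geq-g-2$. This excludes (c), so (b) holds. For all larger $j$ we are in case (c), which gives uniqueness.

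Suppose that $\Hom_B(P_1,P_2)\neq0$ and $m(P_1)\neq m(P_2)$, and let $j$ be the smaller of these numbers. One of $F^jP_1$, $F^jP_2$ is in case (a) and the other is in case (b). These complexes of projectives have no degree in common, so $\Hom(F^jP_1,F^jP_2)=0$. This contradicts the full faithfulness of $F$. Hence $m(P)$ is constant on blocks. The last claim holds because twisting by $\sigma$ commutes with $F$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmclass} and \ref{thmspec}}

\begin{proof}[Proof of Theorem \ref{thmclass}]
Group the blocks of $B$ according to the value of $m(P)$. By Proposition \ref{propCY}, this gives $B=\prod_mB_m$ and $N=\bigoplus_mN_m$, where $N_m$ is a twisted dual of $B_m$. The functor $F^m[-g-2]$ permutes the indecomposable projective $B_m$-modules. As $B$ is basic,
\[
\nu^mB_m\cong(N_m)^m\cong B_m[g+2-2m].
\]
The left side has cohomology in degrees $\leq0$, so $g+2-2m\geq0$. The value $m=1$ does not occur, since $N_1$ is a module and $g\geq2$.

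By Example \ref{exzero}, the algebra $\Gamma'=\prod_mE_m(B_m,N_m,0)$ is a gendo-Frobenius higher Auslander algebra of global dimension $g$. By Theorem \ref{thmC},
\[
\Lambda(\Gamma')\simeq B\ltimes N[1]\simeq\Lambda(\Gamma).
\]
Theorem \ref{thmB} now identifies $\smod A$ with the product of the stable categories of the algebras $T_{\sigma\otimes1}(B_m\otimes\Kk\Aa_{m-1}/\rad^2)$.

The algebra $A$ is connected, because $\Gamma$ is. Its simple modules are linked by extensions and generate $\smod A$, so this category is not a product of two nonzero triangulated categories. Hence only one value of $m$ occurs. This proves i) and ii). If $A$ is symmetric, then $\sigma=1$ by Lemmas \ref{lemker} and \ref{lemtriple}. The converse is Example \ref{exzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmspec}]
If $B$ is connected, then $\Gamma$ has only one non-semisimple block, so we may assume that $\Gamma$ is connected. By Theorem \ref{thmclass}, $\zeta(B)$ consists of the numbers $\ell+2m-2$ with $m\geq2$ and $\nu^mB\cong B[\ell]$. Each of them is attained with $\sigma=1$. The pairs $(m,\ell)\in\mathbb Z^2$ with $\nu^mB\cong B[\ell]$ form a subgroup, on which $m$ determines $\ell$. If this subgroup is nonzero, it is generated by $(m_0,\ell_0)$. Finally, $m=1$ forces $\ell=0$, and this accounts for the excluded value $0$.
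\end{proof}

\subsection{Examples}

\begin{example}\label{exK}
We have $\zeta(\Kk)=\{2,4,6,\ldots\}$. The value $2n-2$ is attained by Gustafson's Nakayama algebra, with Kupisch series $(n+1,\ldots,n+1,n)$ and rank $n$. These algebras form the chain of \cite{Sen} that ends in $\Kk$.

On the other hand, let $A$ be the cyclic Nakayama algebra of rank $d$ with radical square zero, and let $S$ be a simple module. Then $A\oplus S$ is $d$-cluster tilting with stable endomorphism algebra $\Kk$. For even $d$ its endomorphism algebra has odd global dimension. So Theorem \ref{thmclass} fails without the hypothesis $\nu_AM\cong M$.
\end{example}

\begin{example}
Let $B=\Kk Q$ for a connected acyclic quiver $Q$ with at least two vertices. Then $\zeta(B)$ is empty unless $Q$ is Dynkin. Suppose that $Q$ is Dynkin with Coxeter number $h$. If the orientation of $Q$ is invariant under the Nakayama involution of its diagram, then $(m_0,\ell_0)=(h/2,h/2-1)$. Otherwise $(m_0,\ell_0)=(h,h-2)$; see \cite{HI}. In the two cases we obtain, respectively,
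\[
\zeta(B)=\Big\{\,k\,\frac{3h-2}{2}-2\ \Big|\ k\geq1\Big\},\qquad\zeta(B)=\{\,k(3h-2)-2\mid k\geq1\,\}.
\]
For instance, $\zeta(\Kk\Aa_2)=\{5,12,19,\ldots\}$.
\end{example}

\begin{example}
Let $g=3$ in Theorem \ref{thmclass}. Then $(m,\ell)=(2,1)$, and
\[
\Ext^i_B(DB,B)\cong\Hom(\nu^2B,\nu B[i])\cong H^{i-1}(DB)
\]
vanishes for $i>1$. So $B$ is hereditary. By the previous examples, each of its blocks is of type $A_3$ with an alternating orientation. Consequently, a self-injective algebra is representation-finite whenever it has a $2$-cluster tilting module that is stable under the Nakayama functor and has a stable endomorphism algebra of finite global dimension.
\end{example}

\section{Appendix}

For $\rho=1$ the following lemma is due to Keller \cite{Ke}. We adapt the Koszul duality argument to twisted coefficients.

\begin{lemma}\label{lemHH}
Let $B$ be a basic algebra of finite global dimension, and let $\rho$ be an automorphism of $B$. Then $\HH_i(B,B_\rho)=0$ for all $i>0$.
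\end{lemma}
\begin{proof}
Write $B=S\oplus J$, where $J=\rad B$ and $S$ is a product of copies of $\Kk$. The dg algebra $R=T_S(DJ[-1])$, dual to the bar construction, is a model for $\RHom_B(B/J,B/J)$. It is concentrated in degrees $\geq0$, and $R^0=S$ consists of cycles.

Since $\gldim B<\infty$, the module $B/J$ is a compact generator of $\mathcal D(B)$. So $B$ and $R$ are derived Morita equivalent. The bimodule $B_\rho$ corresponds to an $R$-bimodule $X$ with cohomology $\Ext^*_B(B/J,(B/J)_\rho)$, which lies in degrees $\geq0$. By Morita invariance of Hochschild homology with coefficients,
\[
B_\rho\Lt_{B^e}B\cong X\Lt_{R^e}R.
\]
The right side is computed by the normalized Hochschild complex relative to $S$, namely
\[
\bigoplus_{p\geq0}X\otimes_{S^e}\big(R^{>0}[1]\big)^{\otimes_Sp}.
\]
The filtration by $p$ is increasing and exhaustive. Each subquotient has cohomology in degrees $\geq0$, because $S^e$ is semisimple and $R^{>0}[1]$ lies in degrees $\geq0$. Hence the total complex has no cohomology in negative degrees.
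\end{proof}

\begin{thebibliography}{CDIM}

\bibitem[BM]{BM} B. B\"ohmler, R. Marczinzik. A cluster tilting module for a representation-infinite block of a group algebra. \emph{J. Algebra} 589, 2022.

\bibitem[BCL]{BCL} C. Braun, J. Chuang, A. Lazarev. Derived localisation of algebras and modules. \emph{Adv. Math.} 328, 2018.

\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik. Periodic trivial extension algebras and fractionally Calabi--Yau algebras. arXiv:2012.11927.

\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik. Fractionally Calabi--Yau algebras and cluster tilting. arXiv:2604.19582.

\bibitem[CFX]{CFX} H. Chen, M. Fang, C. Xi. Mirror-reflective algebras and Tachikawa's second conjecture. arXiv:2211.08037.

\bibitem[DI]{DI} E. Darp\"o, O. Iyama. $d$-Representation-finite self-injective algebras. \emph{Adv. Math.} 362, 2020.

\bibitem[DK]{DK} E. Darp\"o, T. Kringeland. Classification of the $d$-representation-finite symmetric $k$-algebras of finite representation type. arXiv:2103.15380.

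\bibitem[Dr]{Dr} V. Drinfeld. DG quotients of DG categories. \emph{J. Algebra} 272, 2004.

\bibitem[DS]{DS} D. Dugger, B. Shipley. Postnikov extensions of ring spectra. \emph{Algebr. Geom. Topol.} 6, 2006.

\bibitem[FK]{FK} M. Fang, S. Koenig. Endomorphism algebras of generators over symmetric algebras. \emph{J. Algebra} 332, 2011.

\bibitem[Ha]{Ha} D. Happel. Hochschild cohomology of finite-dimensional algebras. \emph{Lecture Notes in Math.} 1404, 1989.

\bibitem[HI]{HI} M. Herschend, O. Iyama. $n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras. \emph{Bull. Lond. Math. Soc.} 43, 2011.

\bibitem[Iy]{Iy} O. Iyama. Auslander correspondence. \emph{Adv. Math.} 210, 2007.

\bibitem[JM]{JM} G. Jasso, F. Muro. The derived Auslander--Iyama correspondence. arXiv:2208.14413.

\bibitem[KY]{KY} M. Kalck, D. Yang. Relative singularity categories I: Auslander resolutions. \emph{Adv. Math.} 301, 2016.

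\bibitem[Ke]{Ke} B. Keller. Invariance and localization for cyclic homology of DG algebras. \emph{J. Pure Appl. Algebra} 123, 1998.

\bibitem[KR]{KR} B. Keller, I. Reiten. Acyclic Calabi--Yau categories. \emph{Compos. Math.} 144, 2008.

\bibitem[Lu]{Lu} J. Lurie. \emph{Higher Algebra}, 2017.

\bibitem[MMZ]{MMZ} D. Madsen, R. Marczinzik, G. Zaimi. On the classification of higher Auslander algebras for Nakayama algebras. \emph{J. Algebra} 556, 2020.

\bibitem[MT]{MT} V. Miemietz, W. Turner. Rational representations of $GL_2$. \emph{Glasg. Math. J.} 53, 2011.

\bibitem[Ri]{Ri} J. Rickard. Derived categories and stable equivalence. \emph{J. Pure Appl. Algebra} 61, 1989.

\bibitem[Ro]{Ro} K. W. Roggenkamp. Blocks of cyclic defect and Green-orders. \emph{Comm. Algebra} 20, 1992.

\bibitem[Sen]{Sen} E. Sen. Nakayama algebras which are higher Auslander algebras. arXiv:2009.03383.

\bibitem[To]{To} R. Tomonaga. Auslander correspondence for higher stable dg categories and cluster Morita theory. arXiv:2608.30740.

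\bibitem[Yi]{Yi} \c{C}. Y{\i}rt{\i}c{\i}. Gendo-Frobenius algebras and comultiplication. arXiv:2012.13758.

\end{thebibliography}

\end{document}
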